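\documentclass[a4paper,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem*{mainthm}{Theorem \ref{thm:five}}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}

\title{Distinguishing infinite graphs with degrees at most five: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex colouring is distinguishing if no automorphism other than the identity preserves it. Lehner, Pil\'sniak and Stawiski showed that a connected graph of maximum degree at most $5$ has a distinguishing $2$-colouring whenever each of its non-trivial automorphisms moves infinitely many vertices. We give a short, self-contained proof of this theorem. It rests on a counting lemma that shrinks the orbits of a group of automorphisms from one sphere to the next, and on the solvability of $\Sym(4)$.
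\end{abstract}

\section{Introduction}

A colouring of the vertices of a graph $G$ is \emph{distinguishing} if every non-trivial automorphism maps some vertex to a vertex of another colour. The smallest number of colours in such a colouring is the \emph{distinguishing number} $D(G)$. These colourings go back to Babai \cite{babai-trees}, and the terminology is that of Albertson and Collins \cite{alco}.

For connected graphs of maximum degree $\Delta$, one has $D(G)\le \Delta+1$ in the finite case \cite{collins-trenk,kwz} and $D(G)\le\Delta$ in the infinite case \cite{ikt}. Lehner, Pil\'sniak and Stawiski \cite{lps} lowered the latter bound to $\Delta-1$ for $\Delta\ge3$. Far fewer colours are needed if $G$ has \emph{infinite motion}, meaning that the identity is the only automorphism moving just finitely many vertices. This was predicted by Tucker \cite{tucker}.

\begin{con}
\label{con:tucker}
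Every connected, locally finite graph with infinite motion has a distinguishing $2$-colouring.
\end{con}

The case $\Delta\le3$ is due to H\"uning et al.\ \cite{huening}. The subject of this note is the main result of \cite{lps}, which reaches $\Delta\le5$.

\begin{thm}
\label{thm:five}
If $G$ is connected, has infinite motion, and has maximum degree at most $5$, then $D(G)\le2$.
\end{thm}

The proof in \cite{lps} treats trees by earlier results. For all other graphs it marks a monochromatic ray and maintains seven invariants, and its inductive step contains a second recursion which keeps the ray recognisable. Babai \cite{babai} later proved Conjecture \ref{con:tucker} in full, using the classification of finite simple groups. The extensions to locally compact groups \cite{lehner} and to list colourings \cite{lwz} depend on his theorem. Even for solvable groups, his argument passes through a structural result: every finite solvable permutation group has a set stabiliser with orbits of bounded size \cite[Theorem 1.4]{babai}. The optimal bound was found by Sabatini \cite{sabatini}.

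Our proof uses none of these results. We leave three consecutive spheres around a root uncoloured, and colour the following spheres so that the bound on the orbit sizes drops by one at each sphere, until it equals $4$. What remains of the group then acts on the enclosed ball with derived length at most $3$, and each of the three spare spheres removes one term of the derived series.

The plan of first bounding the orbits and then lowering the derived length is Babai's, and so are the two lemmas of Section \ref{sec:prelim}, which we prove for completeness. Keeping orbits small, and separating vertices by their numbers of black neighbours, are ideas from \cite{lps}; see also \cite{lps2}. The way we stop the root from being displaced is a variant of devices in \cite[Section 5]{babai} and \cite{lehner}. The new ingredient is Lemma \ref{lem:shrink}. It applies to orbits of any size, so we can afford to skip spheres and to colour others monochromatically. This removes the need for the marked ray of \cite{lps} and for the structure theory of permutation groups in \cite{babai}.

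\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is a connected, locally finite graph with infinite motion, and all colourings use the colours black and white. Fix a root $v_0\in V$. We write $S_n$ for the set of vertices at distance exactly $n$ from $v_0$, and $B_n$ for the set of vertices at distance at most $n$. For $i>n$, the sphere $S_i$ consists of the vertices at distance $i-n$ from $B_n$. Hence an automorphism that fixes $B_n$ setwise also fixes $S_i$ and $B_i$ setwise for all $i>n$. If $\Gamma\le\Aut G$ and $c$ is a colouring of a $\Gamma$-invariant set, then $\Gamma_c$ denotes the subgroup of those elements of $\Gamma$ that preserve $c$.

The derived series of a group $\Gamma$ is given by $\Gamma^{(0)}=\Gamma$ and $\Gamma^{(i+1)}=[\Gamma^{(i)},\Gamma^{(i)}]$. Since $\Sym(4)^{(3)}$ is trivial, $\Gamma^{(3)}$ acts trivially on every $\Gamma$-orbit of size at most $4$.

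Infinite motion enters only through the first of the next two lemmas; compare \cite[Section 5]{babai}. The second is a version of \cite[Proposition 1.5]{babai}.

\begin{lem}
\label{lem:sphere}
An automorphism $\gamma$ that fixes $B_n$ setwise and $S_n$ pointwise fixes $B_n$ pointwise.
\end{lem}

\begin{proof}
Let $\gamma'$ be the permutation of $V$ that agrees with $\gamma$ on $B_n$ and with the identity elsewhere. Each edge lies inside $B_n$, where $\gamma'$ acts as $\gamma$, or inside $S_n\cup(V\setminus B_n)$, where $\gamma'$ acts trivially. So $\gamma'$ is an automorphism. It moves only finitely many vertices, and is therefore the identity.
\end{proof}

\begin{lem}
\label{lem:derived}
Let $n,d\ge1$, and let $\Gamma\le\Aut G$ fix $B_{n-1}$ setwise. If $\Gamma^{(d)}$ fixes $B_n$ pointwise, then there is a colouring $c$ of $S_n$ such that $(\Gamma_c)^{(d-1)}$ fixes $B_n$ pointwise.
\end{lem}

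\begin{proof}
The group $\Lambda=\Gamma^{(d-1)}$ induces an abelian group on $S_n$. Let $c$ have exactly one black vertex in each $\Lambda$-orbit in $S_n$. Any $\gamma\in(\Gamma_c)^{(d-1)}$ lies in $\Lambda\cap\Gamma_c$, so it fixes every black vertex $x$. Then $\gamma\lambda x=\lambda\gamma x=\lambda x$ for all $\lambda\in\Lambda$. Thus $\gamma$ fixes $S_n$ pointwise, and Lemma \ref{lem:sphere} applies.
\end{proof}

\section{Proof of the main result}

Now let $G$ have maximum degree at most $5$. For $n\ge1$, each vertex of $S_n$ has a neighbour in $S_{n-1}$, and so it has at most four neighbours in $S_{n+1}$. This is all we need to know about degrees.

\begin{lem}
\label{lem:shrink}
Let $n\ge1$ and $k\ge4$, and let $\Gamma\le\Aut G$ fix $B_{n-1}$ setwise. If all $\Gamma$-orbits in $S_n$ have size at most $k+1$, then there is a colouring $c$ of $S_{n+1}$ such that all $\Gamma_c$-orbits in $S_{n+1}$ have size at most $k$.
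\end{lem}

\begin{proof}
We colour each $\Gamma$-orbit $X\subseteq S_{n+1}$ separately. Choose a $\Gamma$-orbit $A\subseteq S_n$ that has a neighbour in $X$. A \emph{star} is a set of the form $N(a)\cap X$, where $N(a)$ is the neighbourhood of a vertex $a\in A$. There are at most $k+1$ stars. As $\Gamma$ acts transitively both on the stars and on $X$, all stars have the same size $m\le4$, and all vertices of $X$ lie in the same number $j\ge1$ of stars. Double counting gives $j|X|\le m(k+1)$.

\medskip\noindent
\emph{Case 1: $m\le2j$.} Pick a star $W$. Then
\[
|X\setminus W|\le\frac{m(k+1)}{j}-m\le\frac{mk}{j}\le2k.
\]
Each of the at most $k$ other stars has a vertex outside $W$. Hence there is a subset of $X\setminus W$ of size $\min(k,|X\setminus W|)$ that meets all of them. Colour this subset black and the rest of $X$ white. Now $W$ is the only entirely white star, so it is $\Gamma_c$-invariant. Thus $X$ splits into three $\Gamma_c$-invariant sets of size at most $k$: the star $W$, the black vertices, and the white vertices outside $W$.

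\medskip\noindent
\emph{Case 2: $m>2j$.} Here $j=1$ and $m\in\{3,4\}$, so the stars partition $X$. For $0\le i\le m$ put $q_i=\lfloor k/\max(i,m-i)\rfloor$. Since $k\ge4$, we have $q_0=q_m\ge1$. The remaining $q_i$ add up to at least $k-1$, because their sum is
\begin{align*}
2\lfloor k/2\rfloor&\ge k-1 &&\text{if } m=3,\\
2\lfloor k/3\rfloor+\lfloor k/2\rfloor&\ge\tfrac23(k-2)+\tfrac12(k-1)>k-2 &&\text{if } m=4.
\end{align*}
So $q_0+\dots+q_m\ge k+1$, and we can colour $X$ in such a way that, for each $i$, at most $q_i$ stars contain exactly $i$ black vertices. Vertices in the same $\Gamma_c$-orbit have the same colour, and their stars contain the same number $i$ of black vertices. Such an orbit therefore has size at most $q_i\max(i,m-i)\le k$.
\end{proof}

\begin{rmk}
The lemma fails for maximum degree $6$. Take $n=2$ and $k=4$, and let $\Gamma$ be the pointwise stabiliser of $B_1$ in the $6$-regular tree. Each orbit in $S_3$ consists of five disjoint stars of size $5$. In any colouring, one of them is monochromatic or two of them have equally many black vertices. Either way, an orbit of size at least $5$ survives.
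\end{rmk}

It remains to combine the three lemmas.

\begin{mainthm}
If $G$ is connected, has infinite motion, and has maximum degree at most $5$, then $D(G)\le2$.
\end{mainthm}

\begin{proof}
Colour $B_1$ arbitrarily. Whenever a ball $B_r$ has been coloured, we extend the colouring to a larger ball $B_t$ by the three steps below. During these steps, $\Gamma$ denotes a group which is initially the setwise stabiliser of $B_{2r}$ in $\Aut G$. Each time a lemma supplies a colouring $c$ of a sphere, we replace $\Gamma$ by $\Gamma_c$.

\begin{enumerate}
\item Colour $B_{2r}\setminus B_r$ white and $B_{3r}\setminus B_{2r}$ black.

\item Skip the spheres $S_{3r+1}$, $S_{3r+2}$ and $S_{3r+3}$. Choose $K\ge4$ with $|S_{3r+3}|\le K+1$, and put $t=3r+K$. Colour $S_{3r+4},S_{3r+5},\dots,S_t$ in this order, using Lemma \ref{lem:shrink} with $k=K,K-1,\dots,4$. All $\Gamma$-orbits in $S_t$ now have size at most $4$. Hence $\Gamma^{(3)}$ fixes $S_t$ pointwise, and by Lemma \ref{lem:sphere} it fixes $B_t$ pointwise.

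\item Colour $S_{3r+3},S_{3r+2},S_{3r+1}$ in this order, using Lemma \ref{lem:derived} with $d=3,2,1$. After this, $\Gamma=\Gamma^{(0)}$ fixes $B_{3r+1}$ pointwise.
\end{enumerate}
Repeating this round with $t$ in place of $r$, and so on, we obtain a colouring of all of $G$.

Let $\gamma$ be an automorphism preserving this colouring, and consider any round with $r\ge\dist(v_0,\gamma v_0)$. Then $\gamma B_n\subseteq B_{n+r}$ for every $n$. In particular, $\gamma$ maps $B_r$ into $B_{2r}$. It maps the white set $B_{2r}\setminus B_r$ into $B_{3r}$, and hence into $B_{2r}$, because $B_{3r}\setminus B_{2r}$ is black. As $B_{2r}$ is finite, it follows that $\gamma B_{2r}=B_{2r}$. So $\gamma$ belongs to the initial group $\Gamma$ of this round. Since it preserves all colours, it belongs to the final one too, and thus fixes $B_{3r+1}$ pointwise. This holds for arbitrarily large $r$, so $\gamma$ is the identity.
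\end{proof}

The construction may start from any colouring of any ball $B_r$ with $r\ge1$, and it applies Lemma \ref{lem:shrink} only to spheres outside this ball. Taking the first ball large enough, we get the following slightly stronger statement.

\begin{cor}
Let $G$ be a connected, locally finite graph with infinite motion. Suppose that all but finitely many vertices $x$ have at most four neighbours that are further from $v_0$ than $x$ is. Then every $2$-colouring of a finite set of vertices extends to a distinguishing $2$-colouring of $G$.
\end{cor}

\end{document}
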